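\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\title{The Brunn-Minkowski inequality fails for the Robin eigenvalue, and the Robin torsional rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{coro}[thrm]{Corollary}
\newtheorem{lemm}[thrm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmrk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\maketitle

\begin{abstract}
We show that neither the first Robin eigenvalue nor the Robin torsional rigidity satisfies a Brunn-Minkowski inequality. In every dimension $n\geq2$, and for every positive boundary parameter, there are counterexamples arbitrarily close to any given convex body. For the eigenvalue, the inequality holds up to a multiplicative constant, whose optimal value lies between $n/4$ and $n+\sqrt n+1$.
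\end{abstract}

\section{Introduction and main results}

Let $K_0$ and $K_1$ be convex bodies in $\R^n$, that is, compact convex sets with nonempty interior, and write $K_\theta=(1-\theta)K_0+\theta K_1$ for $\theta\in[0,1]$. According to the Brunn-Minkowski inequality \cite{schneider}, $\abs{K_\theta}^{1/n}$ is a concave function of $\theta$. Several functionals of the calculus of variations behave like the volume in this respect. For $q\in[1,2]$, the Poincaré-Sobolev constant
\[
\Lambda^D(K)=\min_{u\in H^1_0(K)\setminus\{0\}}\frac{\int_K\abs{\nabla u}^2}{\norm u_{L^q(K)}^2}
\]
is homogeneous of degree $-(\sigma+2)$, where $\sigma=2n/q-n\geq0$, and
\begin{equation}\label{eq:dirichlet}
\Lambda^D(K_\theta)^{-\frac1{\sigma+2}}\geq(1-\theta)\Lambda^D(K_0)^{-\frac1{\sigma+2}}+\theta\Lambda^D(K_1)^{-\frac1{\sigma+2}}.
\end{equation}
This is due to Brascamp and Lieb \cite{BL} for the first eigenvalue ($q=2$), to Borell \cite{borell} for the torsional rigidity ($q=1$), and to Colesanti \cite{colesanti} for the exponents in between. One way to prove it is to build a test function on $K_\theta$ by infimal convolution, and to estimate its norm with the Prékopa-Leindler or the Borell-Brascamp-Lieb inequality. The same circle of ideas shows that the first Dirichlet eigenfunction of a convex body is log-concave.

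Our subject is the corresponding question for the Robin boundary condition $\partial_\nu u+\beta u=0$, with $\beta>0$. The energy now contains a trace term:
\begin{equation}\label{eq:robin}
\Lambda(K)=\Lambda_{q,\beta}(K)=\min_{u\in H^1(K)\setminus\{0\}}\frac{\int_K\abs{\nabla u}^2+\beta\int_{\partial K}u^2}{\norm u_{L^q(K)}^2}.
\end{equation}
The first Robin eigenvalue is $\lambda_\beta=\Lambda_{2,\beta}$, and the Robin torsional rigidity is $T_\beta=1/\Lambda_{1,\beta}$. Since $\Lambda$ is not homogeneous, no exponent is singled out, and we ask whether
\begin{equation}\label{eq:BM}
\Lambda(K_\theta)\leq\max\{\Lambda(K_0),\Lambda(K_1)\}.
\end{equation}
This is the weakest form that a Brunn-Minkowski inequality can take: it holds as soon as some strictly decreasing function of $\Lambda$ is concave. For $\Lambda^D$, it is equivalent to \eqref{eq:dirichlet} by scaling.

Earlier results point in both directions. Balls minimize $\Lambda$ at fixed volume, as Bossel \cite{bossel}, Daners \cite{daners}, and Bucur and Giacomini \cite{BG} have shown. Andrews, Clutterbuck and Hauer \cite{ACH} found convex polyhedra whose Robin ground state is not log-concave when $\beta$ is small. On the other hand, Crasta and Fragalà \cite{CF} proved that on a smooth uniformly convex domain, the ground state and the torsion function recover their concavity properties when $\beta$ is large. These theorems concern a single domain, and do not decide \eqref{eq:BM}. Finally, $\beta/\lambda_\beta(K)$ tends to $\abs K/\abs{\partial K}$ as $\beta\to0$. Fradelizi, Giannopoulos and Meyer \cite{FGM} showed that this ratio is concave in the plane, but not when $n\geq3$. This is an obstruction for the eigenvalue of certain small bodies when $n\geq3$. It gives none in the plane, or near a prescribed body for a prescribed $\beta$, and as far as we know the question has stayed open there.

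We prove that the answer is negative in all cases.

\begin{thrm}[Failure of the Brunn-Minkowski inequality]\label{th:failure}
Let $n\geq2$, $\beta>0$ and $q\in[1,2]$. Let $K\subset\R^n$ be a convex body, and $\eta>0$. There exist convex bodies $K_0$ and $K_1$, with smooth boundaries of positive curvature and at Hausdorff distance less than $\eta$ from $K$, such that
\[
\Lambda_{q,\beta}(K_\theta)>\Lambda_{q,\beta}(K_0)=\Lambda_{q,\beta}(K_1)\qquad\text{for all }\theta\in(0,1).
\]
\end{thrm}

The two endpoints $q=2$ and $q=1$ give the following statement.

\begin{coro}
Let $n\geq2$ and $\beta>0$. There is no strictly increasing function $\Phi$ for which $\Phi(1/\lambda_\beta)$, or $\Phi(T_\beta)$, is concave with respect to the Minkowski sum on a Hausdorff neighbourhood of some convex body.
\end{coro}

In particular, it does not help to take $\beta$ large, or to stay close to a ball. One may then ask how far \eqref{eq:BM} is from being true. For the eigenvalue, we determine the order of the defect.

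\begin{thrm}[Order of the best constant]\label{th:constant}
Let $n\geq2$, and let $C_n$ be the smallest constant such that
\begin{equation}\label{eq:weakBM}
\lambda_\beta(K_\theta)\leq C_n\max\{\lambda_\beta(K_0),\lambda_\beta(K_1)\}
\end{equation}
for all convex bodies $K_0,K_1\subset\R^n$ and all $\theta\in[0,1]$. Then $C_n$ does not depend on $\beta>0$, it is greater than $1$, and
\[
\frac1n\left\lfloor\frac{(n+1)^2}{4}\right\rfloor\leq C_n\leq n+\sqrt n+1.
\]
\end{thrm}

We do not know the exact value of $C_n$.

The mechanism behind Theorem \ref{th:failure} is local. Cutting an edge off a polytope at depth $t$ produces a family of bodies which is affine in $t$ for the Minkowski sum. The cut saves an amount of boundary of order $t$, so it acts on the energy like an attractive potential of strength $t$ carried by a set of codimension $2$. Such a set has zero capacity, and the minimizer can increase near it at a very low cost. This adds a term of order $-t^2\log(1/t)$ to $\Lambda$, which is concave and outweighs all the regular second order terms.

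Section \ref{se:generalities} collects the facts that we need about the Robin problem on a convex body. Theorems \ref{th:failure} and \ref{th:constant} are proved in section \ref{se:main}. The trace estimates near an edge are postponed to appendix \ref{se:traces}.

\section{Generalities}\label{se:generalities}

From now on, $n\geq2$, $\beta>0$ and $q\in[1,2]$. For a convex body $K$, we write
\[
A_K(u)=\int_K\abs{\nabla u}^2,\qquad B_K(u)=\beta\int_{\partial K}u^2,\qquad N_K(u)=\norm u_{L^q(K)}^2.
\]
A change of variables shows that, for $\rho>0$,
\begin{equation}\label{eq:scaling}
\Lambda(\rho K)=\min_{u\in H^1(K)\setminus\{0\}}\frac{\rho^{-\sigma-2}A_K(u)+\rho^{-\sigma-1}B_K(u)}{N_K(u)}=\rho^{-\sigma-2}\Lambda_{q,\rho\beta}(K).
\end{equation}
We call \emph{ground state} of $K$ any minimizer $u\geq0$ in \eqref{eq:robin} with $N_K(u)=1$. Ground states exist by the direct method, and satisfy
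\begin{equation}\label{eq:EL}
\int_K\nabla u\cdot\nabla\phi+\beta\int_{\partial K}u\phi=\Lambda(K)\int_Ku^{q-1}\phi\qquad\text{for all }\phi\in H^1(K),
\end{equation}
where $u^{q-1}=1$ if $q=1$. We will not need their uniqueness.

\subsection{Dependence on the domain}

Let $\mc K(r,R)$ be the class of convex bodies which lie in $B(0,R)$ and contain some ball $B(x_0,r)$. If $K\in\mc K(r,R)$, then $r\leq(x-x_0)\cdot\nu\leq2R$ on $\partial K$. The divergence theorem, applied to $u^2(x-x_0)$, gives
\begin{equation}\label{eq:trace}
\int_{\partial K}u^2\leq C\norm u_{L^2(K)}\norm u_{H^1(K)},\qquad
\int_Ku^2\leq C\left(\int_K\abs{\nabla u}^2+\int_{\partial K}u^2\right),
\end{equation}
with $C=C(n,r,R)$. The bodies of $\mc K(r,R)$ are uniformly Lipschitz. Hence Stein's extension operator \cite[Chapter VI]{stein} maps $H^j(K)$ to $H^j(\R^n)$, for $j=1,2$, with a norm bounded in terms of $n$, $r$ and $R$. We multiply it by a fixed cutoff function, so that all extensions are supported in $B(0,2R)$.

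\begin{lemm}\label{le:continuity}
Let $K_j\to K$ be convex bodies converging in the Hausdorff distance, and let $U_j\rightharpoonup U$ weakly in $H^1(\R^n)$. Then
\[
\liminf A_{K_j}(U_j)\geq A_K(U),\qquad B_{K_j}(U_j)\to B_K(U),\qquad N_{K_j}(U_j)\to N_K(U).
\]
Moreover, $\Lambda(K_j)\to\Lambda(K)$.
\end{lemm}

\begin{proof}
All the bodies belong to one class $\mc K(r,R)$. Every compact subset of the interior of $K$ lies in $K_j$ for large $j$, which gives the first claim. The third one follows from Rellich's theorem. By Rellich's theorem and \eqref{eq:trace}, $B_{K_j}(U_j-U)\to0$, so it remains to see that $B_{K_j}(U)\to B_K(U)$. If $U$ is smooth, this holds because the surface measure of $\partial K_j$ converges weakly to that of $\partial K$ \cite[Section 4.2]{schneider}. The general case follows by density and \eqref{eq:trace}.

Using the extension of a ground state of $K$ as a test function on $K_j$, we get $\limsup\Lambda(K_j)\leq\Lambda(K)$. The extensions of ground states of the $K_j$ are then bounded in $H^1(\R^n)$, by \eqref{eq:trace}. Applying the three claims to their weakly convergent subsequences gives $\liminf\Lambda(K_j)\geq\Lambda(K)$.
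\end{proof}

\subsection{Regularity and positivity of ground states}

The next estimate is classical, see \cite[Chapter 3]{grisvard}. We recall the argument, since it matters that the constant does not depend on the body.

\begin{lemm}\label{le:H2}
Let $K$ be a convex body, $f\in L^2(K)$, and let $u\in H^1(K)$ be the weak solution of $-\Delta u=f$ in $K$, $\partial_\nu u+\beta u=0$ on $\partial K$. Then $u\in H^2(K)$ and $\norm{D^2u}_{L^2(K)}\leq\norm f_{L^2(K)}$.
\end{lemm}

\begin{proof}
By density, we may assume that $f\in C_c^\infty(\R^n)$. Suppose first that $\partial K$ is smooth, with second fundamental form $\mathrm{II}\geq0$. Reilly's formula \cite{reilly} reads
\[
\int_K\left((\Delta u)^2-\abs{D^2u}^2\right)=\int_{\partial K}\left(2\,\partial_\nu u\,\Delta_{\partial K}u+(\operatorname{tr}\mathrm{II})(\partial_\nu u)^2+\mathrm{II}(\nabla_{\partial K}u,\nabla_{\partial K}u)\right).
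\]
The first boundary term integrates to $2\beta\int_{\partial K}\abs{\nabla_{\partial K}u}^2$, so the right-hand side is nonnegative.

In general, take smooth convex bodies $K_j\to K$. The solution $u_j$ on $K_j$ minimizes $A_{K_j}(v)+B_{K_j}(v)-2\int_{K_j}fv$, and the extensions of the $u_j$ are bounded in $H^1(\R^n)$. By Lemma \ref{le:continuity}, any weak limit minimizes the corresponding functional on $K$, and so coincides with $u$ there. The estimate passes to the limit on every compact subset of the interior of $K$.
\end{proof}

Since $u^{q-1}\leq1+u$, it follows from \eqref{eq:EL}, \eqref{eq:trace} and Lemma \ref{le:H2} that \emph{the extensions of ground states are bounded in $H^2(\R^n)$}, uniformly for $K\in\mc K(r,R)$ and for $\beta$ in a compact subset of $(0,+\infty)$.

Here is the point where the Robin problem departs from the Dirichlet problem.

\begin{lemm}\label{le:positive}
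If $u$ is a ground state of a convex body $K$, there exists $c>0$ such that $u\geq c$ almost everywhere in $K$.
\end{lemm}

\begin{proof}
Let $B(x_0,r)\subset K\subset B(0,R)$. Being superharmonic, nonnegative and nonzero, $u$ is at least some $c_0>0$ on $B(x_0,r/2)$. Put $w=c_0e^{-k\abs{x-x_0}}$, with $k=\frac2r\max\{n-1,R\beta\}$. Then $\Delta w\geq0$ outside $B(x_0,r/2)$, and $\partial_\nu w\leq-\frac{kr}{2R}w\leq-\beta w$ on $\partial K$. The function $\phi=(w-u)_+$ vanishes on $B(x_0,r/2)$, so that
\[
\int_K\nabla w\cdot\nabla\phi+\beta\int_{\partial K}w\phi\leq0.
\]
Subtracting \eqref{eq:EL} gives $A_K(\phi)+B_K(\phi)\leq0$. Thus $\phi=0$, and $u\geq w$.
\end{proof}

\section{Brunn-Minkowski inequalities for the Robin problem}\label{se:main}

\subsection{Cutting an edge}\label{se:cut}

Let $P\subset\R^n$ be a polytope with nonempty interior, and let $F$ be one of its faces of dimension $n-2$. It lies in exactly two facets. We choose orthonormal affine coordinates $x=(y,z)\in\R^2\times\R^{n-2}$ in which the two corresponding half-spaces intersect in $W\times\R^{n-2}$, where
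\[
W=\{y\in\R^2,\ y_2\leq-\kappa\abs{y_1}\},\qquad\kappa>0.
\]
Thus $F=P\cap\{y_2=0\}=P\cap\{y=0\}$. When $n=2$, $F$ is a vertex, and integrating over $F$ means evaluating at this vertex. Fix $t_0>0$ such that $y_2<-t_0$ at all the vertices of $P$ outside $F$, and for $t\in[0,t_0]$ define
\[
P_t=P\cap\{y_2\leq-t\}.
\]
The triangle $W\cap\{y_2\geq-t\}$ has two sides of length $Lt$, where $L=\sqrt{1+\kappa^{-2}}$, and a base of length $2t/\kappa$. Replacing the sides by the base saves a length $\alpha t$, with
\[
\alpha=2L-2/\kappa>0.
\]

In order to adjust the first variation of $\Lambda$, we combine the cut with a dilation. For $\gamma\geq0$ and small $t\geq0$, let
\[
P^\gamma_t=(1-\gamma t)\,P_{t/(1-\gamma t)}.
\]

\begin{lemm}\label{le:affine}
If $\gamma t<1$ and $t/(1-\gamma t)\leq t_0$, then $P^\gamma_{\theta t}=(1-\theta)P+\theta P^\gamma_t$ for all $\theta\in[0,1]$.
\end{lemm}

\begin{proof}
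We may assume that $\theta t>0$. Let first $\gamma=0$. The inclusion $(1-\theta)P+\theta P_t\subset P_{\theta t}$ follows from convexity. Conversely, let $p$ be a vertex of $P_{\theta t}$. If $p$ is a vertex of $P$, it belongs to both $P$ and $P_t$. Otherwise, $p$ is the point at height $y_2=-\theta t$ on an edge of $P$ joining a vertex $f\in F$ to a vertex outside $F$. Then $p=(1-\theta)f+\theta p'$, where $p'\in P_t$ is the point of this edge at height $-t$. In both cases, $p\in(1-\theta)P+\theta P_t$.

For general $\gamma$, let $\rho=1-\gamma t$, $\rho'=1-\theta+\theta\rho=1-\gamma\theta t$ and $\theta'=\theta\rho/\rho'$. By the first case,
\[
(1-\theta)P+\theta\rho P_{t/\rho}=\rho'\left((1-\theta')P+\theta'P_{t/\rho}\right)=\rho'P_{\theta t/\rho'}.\qedhere
\]
\end{proof}

Throughout the rest of the paper, we write
\[
\ell=\log(1/t).
\]
A function $U\in H^2(\R^n)$ has a trace $U(0,\cdot)\in L^2(\R^{n-2})$, and integrals over $F$ refer to this trace. The effect of the cut on the energy is described by the following lemma, which is proved in the appendix.

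\begin{lemm}\label{le:cut}
The trace on $F$ of $U\in H^2(\R^n)$ satisfies $\norm U_{L^2(F)}\leq C\norm U_{H^{3/2}(\R^n)}$. It depends only on the restriction of $U$ to $P$, and it is at least $c$ if $U\geq c$ on $P$. Furthermore, for all small $t>0$,
\begin{gather}
\int_{P\setminus P_t}U^2\leq Ct^2\norm U_{H^2}^2,\qquad\int_{P\setminus P_t}\abs{\nabla U}^2\leq Ct^{3/2}\norm U_{H^2}^2,\label{eq:bulk}\\
\left\lvert B_P(U)-B_{P_t}(U)-\alpha\beta t\int_FU^2\right\rvert\leq Ct^2\sqrt\ell\,\norm U_{H^2}^2.\label{eq:boundary}
\end{gather}
The constant $C$ and the range of $t$ depend only on $P$, $F$ and $\beta$.
\end{lemm}

\subsection{Expansion along the cut}

Let $\mc M$ be the set of ground states of $P$. For $u\in H^2(P)$ and $\gamma\geq0$, define
\[
D_\gamma(u)=\gamma\big((\sigma+2)A_P(u)+(\sigma+1)B_P(u)\big)-\alpha\beta\int_Fu^2,\qquad D(\gamma)=\min_{u\in\mc M}D_\gamma(u).
\]
The minimum is attained. Indeed, the extensions of the elements of $\mc M$ are bounded in $H^2(\R^n)$ and supported in a fixed ball, so they are relatively compact in $H^{3/2}(\R^n)$, and $A_P$, $B_P$, $N_P$ and $D_\gamma$ are continuous for this norm.

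The next two propositions show that $D(\gamma)$ is the derivative of $t\mapsto\Lambda(P_t^\gamma)$ at $t=0$, and that this function lies strictly \emph{below} its tangent line.

\begin{prop}\label{pr:upper}
For every $\gamma\geq0$, there exists $c>0$ such that, for all small $t>0$,
\[
\Lambda(P_t^\gamma)\leq\Lambda(P)+D(\gamma)\,t-c\,t^2\log(1/t).
\]
\end{prop}

\begin{proof}
Write $\rho=1-\gamma t$ and $s=t/\rho=t+O(t^2)$, so that $P_t^\gamma=\rho P_s$. Choose $u\in\mc M$ with $D_\gamma(u)=D(\gamma)$, and let $U\in H^2(\R^n)$ be its extension.

\textbf{1.} We first define the test function. Consider the logarithmic cutoff
\[
\psi(y,z)=\begin{cases}
1&\text{if }\abs y\leq2Lt,\\[2pt]
\dfrac{\log(\abs y/\sqrt t)}{\log(2L\sqrt t)}&\text{if }2Lt\leq\abs y\leq\sqrt t,\\[8pt]
0&\text{if }\abs y\geq\sqrt t.
\end{cases}
\]
We have $\int_{\R^2}\abs{\nabla\psi}^2\dd y=2\pi/\abs{\log(2L\sqrt t)}$ and $\int_{\R^2}\psi^2\dd y\leq\pi t$. Since $P$ is bounded, \eqref{eq:trace} provides a constant $C_1$, independent of $t$, such that
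\begin{equation}\label{eq:psi}
A_P(\psi)+B_P(\psi)+\norm\psi^2_{L^2(P)}\leq C_1/\ell.
\end{equation}
We set
\[
v=u+\eps\psi,\qquad\eps=\delta t\ell,\qquad\delta=\frac{\alpha\beta}{C_1}\int_Fu.
\]
By Lemmas \ref{le:positive} and \ref{le:cut}, $\delta>0$. Let also $m=\int_Pu^{q-1}\psi\geq0$. By \eqref{eq:psi}, $\eps m=O(t\sqrt\ell)$.

\textbf{2.} Next, we estimate the numerator in \eqref{eq:scaling}. From \eqref{eq:EL} and \eqref{eq:psi},
\[
A_P(v)+B_P(v)\leq\Lambda(P)(1+2\eps m)+C_1\eps^2/\ell.
\]
The sets $\partial P$ and $\partial P_s$ differ only inside $\{\abs y\leq Ls\}$, and there $v=u+\eps$. We may thus compute $B_P(v)-B_{P_s}(v)$ by applying \eqref{eq:boundary} to $U+\eps\chi$, where $\chi\in C_c^\infty(\R^n)$ is a fixed function equal to $1$ on $P$. These functions are bounded in $H^2(\R^n)$, so
\begin{equation}\label{eq:Bv}
B_{P_s}(v)=B_P(v)-\alpha\beta t\int_F(u+\eps)^2+O(t^2\sqrt\ell).
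\end{equation}
Since $A_{P_s}(v)\leq A_P(v)$, and by our choice of $\eps$,
\begin{align*}
A_{P_s}(v)+B_{P_s}(v)&\leq\Lambda(P)(1+2\eps m)-\alpha\beta t\int_Fu^2-2\alpha\beta t\eps\int_Fu+\frac{C_1\eps^2}\ell+O(t^2\sqrt\ell)\\
&=\Lambda(P)(1+2\eps m)-\alpha\beta t\int_Fu^2-C_1\delta^2t^2\ell+O(t^2\sqrt\ell).
\end{align*}
To account for the dilation, note that $\norm{\eps\psi}_{H^1(P)}=O(t\sqrt\ell)$, and that $\nabla v=\nabla u$ on $P\setminus P_s$. With \eqref{eq:bulk} and \eqref{eq:Bv}, this gives
\[
A_{P_s}(v)=A_P(u)+O(t\sqrt\ell),\qquad B_{P_s}(v)=B_P(u)+O(t\sqrt\ell).
\]
Expanding $\rho^{-a}=1+a\gamma t+O(t^2)$ for $a=\sigma+2$ and $a=\sigma+1$, we obtain
\begin{equation}\label{eq:numerator}
\rho^{-\sigma-2}A_{P_s}(v)+\rho^{-\sigma-1}B_{P_s}(v)\leq\Lambda(P)(1+2\eps m)+D(\gamma)t-C_1\delta^2t^2\ell+O(t^2\sqrt\ell).
\end{equation}

\textbf{3.} We turn to the denominator. By convexity, $\int_Pv^q\geq1+q\eps m$. Since $v^q\leq1+v^2$ and $\abs{P\setminus P_s}=O(t^2)$, inequality \eqref{eq:bulk} shows that $\int_{P\setminus P_s}v^q=O(t^2)$. As $2/q\geq1$, Bernoulli's inequality yields
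\begin{equation}\label{eq:denominator}
N_{P_s}(v)\geq1+2\eps m-Ct^2.
\end{equation}
We divide \eqref{eq:numerator} by \eqref{eq:denominator}, and recall that $t\eps m=O(t^2\sqrt\ell)$. By \eqref{eq:scaling},
\[
\Lambda(P_t^\gamma)\leq\Lambda(P)+D(\gamma)t-C_1\delta^2t^2\ell+O(t^2\sqrt\ell),
\]
and the proposition follows with $c=C_1\delta^2/2$.
\end{proof}

\begin{prop}\label{pr:lower}
For every $\gamma\geq0$,
\[
\liminf_{t\to0^+}\frac{\Lambda(P_t^\gamma)-\Lambda(P)}t\geq D(\gamma).
\]
\end{prop}

\begin{proof}
Keep the notation $\rho=1-\gamma t$ and $s=t/\rho$. Let $U_t$ be the extension of a ground state of $P_s$ for the parameter $\rho\beta$. The bodies $P_s$ lie in one class $\mc K(r,R)$, so the functions $U_t$ are bounded in $H^2(\R^n)$. By \eqref{eq:scaling}, \eqref{eq:bulk} and \eqref{eq:boundary},
\begin{equation}\label{eq:transplant}
\begin{aligned}
\Lambda(P_t^\gamma)&=\rho^{-\sigma-2}A_{P_s}(U_t)+\rho^{-\sigma-1}B_{P_s}(U_t)\\
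&=A_P(U_t)+B_P(U_t)+tD_\gamma(U_t)+O(t^{3/2}).
\end{aligned}
\end{equation}
Since $N_P(U_t)\geq N_{P_s}(U_t)=1$, we have $A_P(U_t)+B_P(U_t)\geq\Lambda(P)$. Hence
\[
\frac{\Lambda(P_t^\gamma)-\Lambda(P)}t\geq D_\gamma(U_t)-C\sqrt t.
\]
Take a sequence $t\to0$ realizing the inferior limit. Along a subsequence, $U_t$ converges to some $U$, weakly in $H^2(\R^n)$ and strongly in $H^{3/2}(\R^n)$. Then $U\geq0$ on $P$ and $N_P(U)=1$. By \eqref{eq:transplant} and Lemma \ref{le:continuity}, $A_P(U)+B_P(U)=\Lambda(P)$. The restriction of $U$ to $P$ therefore belongs to $\mc M$, and $D_\gamma(U_t)\to D_\gamma(U)\geq D(\gamma)$.
\end{proof}

\begin{rmrk}
The case $\gamma=0$ already shows that $t\mapsto\Lambda(P_t)$ is not convex near $0$. For instance, the Robin eigenvalue is not a convex function of the depth at which one corner of a square is cut, whatever the value of $\beta$.
\end{rmrk}

\subsection{Counterexamples near every convex body}

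\begin{proof}[Proof of Theorem \ref{th:failure}]
Let $\mc U$ be the set of convex bodies at distance less than $\eta$ from $K$. It is open, and stable under Minkowski convex combinations. Choose a polytope $P\in\mc U$, and a face $F$ as in subsection \ref{se:cut}.

By Lemmas \ref{le:positive} and \ref{le:cut}, $D(0)<0$. For $u\in\mc M$, the coefficient of $\gamma$ in $D_\gamma(u)$ lies between $\Lambda(P)$ and $(\sigma+2)\Lambda(P)$. The function $D$ is thus continuous, strictly increasing and unbounded, and it vanishes at some $\gamma_0>0$.

By Proposition \ref{pr:upper}, we can fix $t_1>0$ such that $\Lambda(P_{t_1}^{\gamma_0})<\Lambda(P)$. We take $t_1$ so small that, for all $\gamma\in[\gamma_0,\gamma_0+1]$, Lemma \ref{le:affine} applies with $t=t_1$ and $P^\gamma_{t_1}\in\mc U$. By Lemma \ref{le:continuity}, there exists $\gamma\in(\gamma_0,\gamma_0+1)$ for which we still have
\[
\Lambda(P_{t_1}^\gamma)<\Lambda(P).
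\]
Now $D(\gamma)>0$, so Proposition \ref{pr:lower} gives $\theta_*\in(0,1)$ such that $\Lambda(P^\gamma_{\theta_*t_1})>\Lambda(P)$. In view of Lemma \ref{le:affine},
\[
\Lambda\big((1-\theta_*)P+\theta_*P_{t_1}^\gamma\big)>\max\{\Lambda(P),\Lambda(P_{t_1}^\gamma)\}.
\]

Convex bodies with smooth boundary of positive curvature are dense, and stable under Minkowski combinations \cite[Sections 2.5 and 3.4]{schneider}. By Lemma \ref{le:continuity}, we may replace $P$ and $P^\gamma_{t_1}$ by two such bodies $M_0,M_1\in\mc U$ and keep the strict inequality. The continuous function $g(\theta)=\Lambda((1-\theta)M_0+\theta M_1)$ then satisfies $g(\theta_*)>\mu>\max\{g(0),g(1)\}$ for some $\mu$. Let $(\theta_0,\theta_1)$ be the connected component of $\{g>\mu\}$ containing $\theta_*$. The bodies $K_i=(1-\theta_i)M_0+\theta_iM_1$, for $i=0,1$, have the required properties.
\end{proof}

\subsection{The best constant}

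In this subsection, $q=2$. We denote by $\lambda^D(K)$ the first Dirichlet eigenvalue of $K$, and by $r(K)$ its inradius. The upper bound in Theorem \ref{th:constant} rests on a comparison of $\lambda_\beta$ with these two quantities. The second inequality below combines a bound of Sperb \cite{sperb} with the usual gradient estimate for the torsion function.

\begin{lemm}\label{le:comparison}
For every convex body $K$,
\[
\lambda_\beta(K)\leq\min\left\{\lambda^D(K),\frac{n\beta}{r(K)}\right\},\qquad\frac1{\lambda_\beta(K)}\leq\frac1{\lambda^D(K)}+\frac{r(K)}\beta.
\]
\end{lemm}

\begin{proof}
Write $r=r(K)$. For the first inequality, test \eqref{eq:robin} with the Dirichlet eigenfunction and with a constant, and use $n\abs K\geq r\abs{\partial K}$.

For the second one, we may assume by continuity that $K$ is smooth. Let $w$ solve $-\Delta w=1$ in $K$, $w=0$ on $\partial K$, and let $d$ be the distance to $\partial K$. Since $d$ is concave, $\abs{\nabla d}=1$ almost everywhere and $d\leq r$, we have $-\Delta(rd-d^2/2)\geq1$ in the weak sense. Hence $0\leq w\leq rd-d^2/2$, and $\abs{\nabla w}\leq r$ on $\partial K$. Let $u$ be the first Robin eigenfunction, and let $h$ be the harmonic function with the same boundary values. Green's formula gives
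\[
\int_Kh^2=\int_{\partial K}h^2\abs{\nabla w}-2\int_Kw\abs{\nabla h}^2\leq\frac r\beta B_K(u).
\]
Moreover, $u-h\in H_0^1(K)$ and $A_K(u-h)\leq A_K(u)$. Therefore
\[
\norm u_{L^2(K)}\leq\sqrt{\frac{A_K(u)}{\lambda^D(K)}}+\sqrt{\frac r\beta B_K(u)}\leq\left(\frac1{\lambda^D(K)}+\frac r\beta\right)^{1/2}\big(A_K(u)+B_K(u)\big)^{1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:constant}]
By \eqref{eq:scaling}, $C_n$ does not depend on $\beta$, and by Theorem \ref{th:failure}, $C_n>1$.

\textbf{1.} We prove the upper bound. Let $\mu=\max\{\lambda_\beta(K_0),\lambda_\beta(K_1)\}$, and
\[
a(\theta)=\sqrt{\frac{\mu}{\lambda^D(K_\theta)}},\qquad b(\theta)=\frac{\mu\,r(K_\theta)}\beta.
\]
The function $a$ is concave by \eqref{eq:dirichlet}, and $b$ is concave because a Minkowski sum of balls is a ball. At $\theta=0$ and $\theta=1$, Lemma \ref{le:comparison} gives $a^2+b\geq1$, which implies $a+b\geq1$. Hence $a+b\geq1$ on $[0,1]$. Let $c=\lambda_\beta(K_\theta)/\mu$. By Lemma \ref{le:comparison} again, $a(\theta)\leq c^{-1/2}$ and $b(\theta)\leq n/c$, so that $c\leq\sqrt c+n$. This forces $\sqrt c\leq\sqrt n+1$, and then $c\leq n+\sqrt n+1$.

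\textbf{2.} For the lower bound, we first reduce \eqref{eq:weakBM} to an inequality between volumes. Let $K$ be a convex body. We know that $\lambda_\beta(K)\leq\beta\abs{\partial K}/\abs K$. As $\beta\to0$, the ground states thus converge to a constant in $H^1(K)$, and $\lambda_\beta(K)/\beta\to\abs{\partial K}/\abs K$. So \eqref{eq:weakBM} also holds with $\abs{\partial K}/\abs K$ in place of $\lambda_\beta(K)$.

Next, multiply the last coordinate by $\tau>0$. This operation commutes with Minkowski sums, and multiplies volumes by $\tau$. As $\tau\to0$, the surface area of the image of $K$ tends to $2\abs{\pi K}$, where $\pi K$ is the projection of $K$ onto the first $n-1$ coordinates. Consequently, the mean height $H(K)=\abs K/\abs{\pi K}$ satisfies
\begin{equation}\label{eq:height}
\min\{H(K_0),H(K_1)\}\leq C_nH(K_{1/2}).
\end{equation}
The link between $\abs K/\abs{\partial K}$ and projections is also at the heart of \cite{FGM}.

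\textbf{3.} The claimed lower bound equals $1$ when $n=2$, so let $n\geq3$, and write $n-1=j+k$ with $j,k\geq1$. For $\eps>0$, define two convex bodies of $\R^j\times\R^k\times\R$ by
\begin{align*}
K_0&=\{(\xi,\zeta,h),\ \abs\xi\leq1,\ \abs\zeta\leq\eps(1-\abs\xi),\ 0\leq h\leq(j+1)(1-\abs\xi)\},\\
K_1&=\{(\xi,\zeta,h),\ \abs\zeta\leq1,\ \abs\xi\leq\eps(1-\abs\zeta),\ 0\leq h\leq(k+1)(1-\abs\zeta)\}.
\end{align*}
In polar coordinates,
\[
H(K_0)=(j+1)\frac{\int_0^1(1-s)^{k+1}s^{j-1}\dd s}{\int_0^1(1-s)^ks^{j-1}\dd s}=\frac{(j+1)(k+1)}n,
\]
and $H(K_1)$ has the same value. As $\eps\to0$, $K_0+K_1$ converges to the body
\[
\{(\xi,\zeta,h),\ \abs\xi\leq1,\ \abs\zeta\leq1,\ 0\leq h\leq(j+1)(1-\abs\xi)+(k+1)(1-\abs\zeta)\}.
\]
Its mean height is $2$, because $1-\abs\xi$ has mean $1/(j+1)$ on the unit ball of $\R^j$. Thus $H(K_{1/2})\to1$, and \eqref{eq:height} gives $C_n\geq(j+1)(k+1)/n$. It remains to choose $\abs{j-k}\leq1$.
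\end{proof}

\appendix

\section{Traces near an edge}\label{se:traces}

This appendix contains the proof of Lemma \ref{le:cut}. We keep the notation of subsection \ref{se:cut}, and write $\norm U$ for the norm in $H^2(\R^n)$. The letter $C$ stands for constants which depend neither on $U$ nor on $t$.

\subsection{Traces in codimension two and three}

\begin{lemm}\label{le:traces}
Let $U\in H^2(\R^n)$. The map $y\mapsto U(y,\cdot)$ has a continuous representative from $\R^2$ to $L^2(\R^{n-2})$, and
\begin{align}
\norm{U(y,\cdot)}_{L^2}&\leq C\norm U_{H^{3/2}}&&\text{for all }y\in\R^2,\label{eq:t1}\\
\norm{U(y,\cdot)-U(0,\cdot)}_{L^2}&\leq C\abs y\sqrt{\log(1/\abs y)}\,\norm U&&\text{for }0<\abs y\leq1/2,\label{eq:t2}\\
\int_{\{\abs y\leq s\}}\abs{\nabla U}^2&\leq Cs^{3/2}\norm U^2&&\text{for all }s>0.\label{eq:t3}
\end{align}
If $n\geq3$, then for every affine subspace $\Pi$ of codimension $3$,
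\begin{equation}\label{eq:t4}
\int_\Pi U^2\leq C\norm U^2,
\end{equation}
with a constant which does not depend on $\Pi$.
\end{lemm}

\begin{proof}
It is enough to prove the inequalities for $U\in C_c^\infty(\R^n)$, and the continuity then follows from \eqref{eq:t1} by density. Write $U(y,z)$ as the inverse Fourier transform, in the variable $y$ only, of $\hat U(\omega,z)$. Apply the Cauchy-Schwarz inequality in $\omega$, and integrate in $z$. Inequalities \eqref{eq:t1} and \eqref{eq:t2} then follow, respectively, from
\[
\int_{\R^2}\frac{\dd\omega}{(1+\abs\omega^2)^{3/2}}<+\infty
\quad\text{and}\quad
\int_{\R^2}\frac{\abs{e^{iy\cdot\omega}-1}^2}{(1+\abs\omega^2)^2}\dd\omega\leq\int_{\R^2}\frac{\min\{4,\abs y^2\abs\omega^2\}}{(1+\abs\omega^2)^2}\dd\omega\leq C\abs y^2\log\frac1{\abs y}.
\]
The same argument in the three variables orthogonal to $\Pi$ gives \eqref{eq:t4}, because $(1+\abs\omega^2)^{-2}$ is integrable on $\R^3$. Finally, by Hölder's inequality and the embedding $H^1(\R^2)\subset L^8(\R^2)$, every $g\in H^1(\R^2)$ satisfies $\int_{\{\abs y\leq s\}}g^2\leq Cs^{3/2}\norm g_{H^1}^2$. Applying this to the components of $\nabla U(\cdot,z)$, and integrating in $z$, gives \eqref{eq:t3}.
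\end{proof}

\subsection{Proof of Lemma \ref{le:cut}}

Let $a_i\cdot y+b_i\cdot z\leq c_i$ be the inequalities defining the facets of $P$ which do not contain $F$, and let $Q_y$ be the set of all $z\in\R^{n-2}$ satisfying them. Then
\[
P=\{(y,z),\ y\in W,\ z\in Q_y\},\qquad F=\{0\}\times Q_0.
\]
If $b_i=0$, then $c_i>0$, since the facet does not contain $F$. Such an inequality is strict for small $y$, and plays no role below. From now on, we only consider the indices $i$ with $b_i\neq0$. There are none when $n=2$.

\textbf{1.} The bound on the trace is \eqref{eq:t1}. If $Q'$ is a compact subset of the interior of $Q_0$, then $Q'\subset Q_y$ for all small $y$. So if $U\geq c$ on $P$, then $U(y,\cdot)\geq c$ on $Q'$ for almost every small $y\in W$, and by continuity $U(0,\cdot)\geq c$ on $Q'$. The trace on $F$ is thus at least $c$. Applying this to $\pm U$ with $c=0$ shows that it vanishes if $U$ vanishes on $P$.

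\textbf{2.} Since $P\setminus P_t\subset\{\abs y\leq Lt\}$, the inequalities \eqref{eq:bulk} follow from \eqref{eq:t1} and \eqref{eq:t3}.

\textbf{3.} To prove \eqref{eq:boundary}, we may assume by density that $U$ is smooth. Let $\Gamma_t$ be the union of the two sides of the triangle $W\cap\{y_2\geq-t\}$, let $\Gamma_t'$ be its base, and put
\[
G(y)=\int_{Q_y}U(y,z)^2\dd z.
\]
The boundaries $\partial P$ and $\partial P_t$ coincide in $\{y_2<-t\}$. Therefore
\begin{equation}\label{eq:split}
\int_{\partial P}U^2-\int_{\partial P_t}U^2=\int_{\Gamma_t}G-\int_{\Gamma'_t}G+E_t,
\end{equation}
where $E_t$ is the integral of $U^2$ over the parts of the facets not containing $F$ which lie in $\{y_2>-t\}$.

Each of these parts is contained in a set $\{a_i\cdot y+b_i\cdot z=c_i,\ \abs y\leq Lt\}$. This set is fibered over the disk $\{\abs y\leq Lt\}$ by affine subspaces of codimension $3$ in $\R^n$, with constant Jacobian. By \eqref{eq:t4},
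\[
0\leq E_t\leq Ct^2\norm U^2.
\]
Now let $\abs y\leq Lt$. The symmetric difference of $Q_y$ and $Q_0$ lies in the union of the slabs $\{z,\ \abs{b_i\cdot z-c_i}\leq Ct\}$. By \eqref{eq:t4}, the integral of $U(y,\cdot)^2$ over each slab is at most $Ct\norm U^2$. Together with \eqref{eq:t1} and \eqref{eq:t2}, this gives
\[
\abs{G(y)-G(0)}\leq Ct\norm U^2+\int_{\R^{n-2}}\abs{U(y,z)^2-U(0,z)^2}\dd z\leq Ct\sqrt\ell\,\norm U^2.
\]
The lengths of $\Gamma_t$ and $\Gamma_t'$ are $O(t)$, their difference is $\alpha t$, and $G(0)=\int_FU^2$. Inserting these facts in \eqref{eq:split}, and multiplying by $\beta$, proves \eqref{eq:boundary}.\qed

\end{document}
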